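# The stable index of a quantum dynamical semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $E_0$-semigroup $\alpha$ is assigned a dimension $D(\alpha)\in[0,1]$, computable from any completely positive semigroup of which it is the minimal dilation. It is shown that $\alpha\otimes\gamma$ is cocycle conjugate to $\gamma$ for some $\gamma$ when $D(\alpha)<1/2$, and for no $\gamma$ when $D(\alpha)>1/2$. Among semigroups of dimension less than one, the only obstruction is an additive index with values in a real vector space.

## Introduction

The numerical index of [1] is built from units, so it takes a single conventional value on all $E_0$-semigroups of type III. We ask how much an additive invariant can see in the absence of units.

Write $\sim$ for cocycle conjugacy, and let $\Sigma$ be Arveson's semigroup of cocycle conjugacy classes under the tensor product [2]. Two classes $\alpha,\beta$ agree under all homomorphisms of $\Sigma$ into groups precisely when $\alpha\otimes\gamma\sim\beta\otimes\gamma$ for some $\gamma$. We say that $\gamma$ *absorbs* $\alpha$ if $\alpha\otimes\gamma\sim\gamma$. A semigroup with a unit is absorbed by its own infinite tensor power, by the Eilenberg swindle. We know of no earlier result deciding whether a type III semigroup can be absorbed, or whether the enveloping group of $\Sigma$ is nonzero.

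For a unital CP semigroup $P$, let $1-D(P)$ be the supremum of the exponents $\theta<1$ such that some rank one projection $e$ satisfies $\operatorname{trace}(eP_t(e))=1-O(t^\theta)$. This number depends only on the cocycle conjugacy class of the minimal dilation (Theorem 2.2). The main results are these.

**A.** For arbitrary $E_0$-semigroups, $\alpha\otimes\gamma\sim\beta\otimes\gamma$ implies $D(\alpha)\le\max(D(\beta),D(\gamma)/2)$. In particular, nothing of dimension greater than $1/2$ is absorbed (Theorem 4.1).

**B.** If $D(\alpha)<1/2$ then $\alpha$ is absorbed, and the infimum of the dimensions of the semigroups that absorb it is exactly $2D(\alpha)$ (Theorem 5.5).

**C.** Semigroups of dimension less than one carry an additive vector valued index. It vanishes exactly on those which are absorbed within that class (Theorems 3.6 and 5.6).

For instance, Powers' original type III example [10] is absorbed. Other members of the same family generate a free abelian group of rank $2^{\aleph_0}$ in the enveloping group of $\Sigma$ (Corollary 6.3). We leave one case undecided: which semigroups of dimension exactly $1/2$ are absorbed by semigroups of dimension exactly $1$.

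The closest earlier work is that of Tsirelson [13] and Izumi and Srinivasan [7], who distinguish type III examples by their behavior on unions of many short intervals. Infinite tensor products were proposed as a source of type III systems by Liebscher [8], and this was carried out for random sets by Floricel [5]. The key ingredients here are a contraction property of Schmidt vectors (Lemma 3.1) and an overlap estimate for semigroups with resetting (Proposition 5.2).

## 1. Processes over a product system

Hilbert spaces are separable, and $\xi^*$ denotes the functional $\langle\cdot,\xi\rangle$. We use the following facts from [2]. The product system of an $E_0$-semigroup $\alpha$ on $\mathcal B(\tilde H)$ has fibres
$$E(t)=\{x:\alpha_t(a)x=xa\text{ for all }a\},\qquad \langle x,y\rangle\mathbf 1=y^*x .$$
Multiplication identifies $E(s)\otimes E(t)$ with $E(s+t)$, and $E(t)\otimes\tilde H$ with $\tilde H$. This construction is a bijection from $\Sigma$ onto the isomorphism classes of product systems, and it preserves tensor products. The trivial system is allowed.

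A unital CP semigroup $P$ on $\mathcal B(H)$ has a minimal dilation $\alpha$ on some $\tilde H\supseteq H$ [3]. We call the product system $E$ of $\alpha$ the product system of $P$. By [1, Proposition 3.3], $x^*H\subseteq H$ for every $x\in E(t)$.

For nonzero vectors let $d(x,y)$ be the distance from $x/\|x\|$ to $\mathbb Cy$. It equals the norm distance between the projections onto the two lines, so it is a metric on lines. The function $1-d^2$ is multiplicative under tensor products. Hence
$$\max(d(x,y),d(x',y'))\le d(x\otimes x',y\otimes y')\le d(x,y)+d(x',y').\tag{1.1}$$

**Definition 1.2.** A *process* over $E$ consists of a Hilbert space $H$, a unit vector $\xi\in H$, and a measurable family of isometries $T_t:H\to E(t)\otimes H$ with $T_{s+t}=(\mathbf 1\otimes T_t)T_s$. Its *section* and its *loss* are
$$u_t=(\mathbf 1\otimes\xi^*)T_t\xi\in E(t),\qquad q(t)=1-\|u_t\|^2,$$
and we require that $q(t)\to0$ as $t\to0$. The process has *order* $\theta$ if $q(t)=O(t^\theta)$. The *dimension* of $E$ is
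$$D(E)=1-\sup\{\theta\in[0,1):E\text{ has a process of order }\theta\}.$$

Given $P$, the identification $\tilde H=E(t)\otimes\tilde H$ carries $H$ into $E(t)\otimes H$. Thus each unit vector $\xi\in H$ defines a process. If $e$ is the projection onto $\mathbb C\xi$, its loss is
$$q(t)=1-\langle P_t(e)\xi,\xi\rangle=\operatorname{dist}(\xi,E(t)\xi)^2 .$$
A normalized unit is a process with $H=\mathbb C$ and $q=0$, so spatial systems have dimension $0$. The tensor product of two processes has section $u_t\otimes u'_t$. Hence $D(E\otimes F)\le\max(D(E),D(F))$.

**Lemma 1.3.** *Every process satisfies the following.*

(a) $\|u_{s+t}-u_su_t\|^2\le q(s)$.

(b) $|1-\langle u_{s+t},u_su_t\rangle|\le2(q(s)+q(t))$.

(c) *If $E$ is realized as the product system of any $E_0$-semigroup $\alpha$, then $u_t\to\mathbf 1$ strongly as $t\to0$.*

*Proof.* Write $T_t\xi=u_t\otimes\xi+\rho_t$, where $\rho_t\perp E(t)\otimes\xi$ and $\|\rho_t\|^2=q(t)$. Then
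$$u_{s+t}-u_su_t=(\mathbf 1\otimes\mathbf 1\otimes\xi^*)(\mathbf 1\otimes T_t)\rho_s,$$
which gives (a). The inner product of this vector with $u_su_t$ is
$$\langle(\mathbf 1\otimes T_t)\rho_s,\ u_s\otimes(T_t\xi-\rho_t)\rangle=-\langle(\mathbf 1\otimes T_t)\rho_s,\ u_s\otimes\rho_t\rangle .$$
Its modulus is at most $\sqrt{q(s)q(t)}$. Since $1-\|u_su_t\|^2\le q(s)+q(t)$, (b) follows.

For (c), fix a unit vector $\eta\in\tilde H$. Since $u_t\eta\ne0$ for small $t$, the vector $\zeta=\int_0^hu_t\eta\,dt$ is nonzero for some $h$. By (a), $\|u_s\zeta-\zeta\|\le h\sqrt{q(s)}+2s$. Therefore $u_sa\zeta=\alpha_s(a)u_s\zeta\to a\zeta$ for every $a\in\mathcal B(\tilde H)$. ∎

Consequently, for the sections $u,u'$ of any two processes over $E$,
$$d(u_{s+t},u_su_t)\le2\sqrt{q(s)}\quad(s+t\text{ small}),\qquad\lim_{t\to0}d(u_t,u'_t)=0.\tag{1.4}$$

## 2. Computing the dimension

From now on $r_n=2^{-n}$.

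**Definition 2.1.** A *chain of order* $\theta$ is a sequence of unit vectors $v_n\in E(r_n)$, defined for large $n$, such that
$$d(v_n,v_{n+1}^2)^2=O(r_n^\theta),\qquad d(v_n,u_{r_n})\to0 .$$
Here $u$ is the section of a process; by (1.4) it does not matter which.

**Theorem 2.2.** *Let $P$ be a unital CP semigroup on $\mathcal B(H)$ with product system $E$, and let $0<\theta<1$. The following are equivalent.*

(i) *Some unit vector of $H$ defines a process of order $\theta$.*

(ii) *$E$ has a process of order $\theta$.*

(iii) *$E$ has a chain of order $\theta$.*

Thus $D(P)=D(E)$. Clearly (i) implies (ii), and (ii) implies (iii) by (1.4). The remaining implication needs two lemmas. Put $\epsilon_n=r_n^{\theta/2}$.

**Lemma 2.3.** *Given a chain of order $\theta$, there are, for large $n$, measurable families of unit vectors $w_n(t)\in E(t)$, $0<t<r_n$, which satisfy the following uniformly, wherever the terms are defined.*

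(a) $d(w_n(s)w_n(t),w_n(s+t))=O(\epsilon_n)$.

(b) $d(w_n(t),w_{n+1}(t))=O(\epsilon_n)$.

(c) $d(w_n(t),u_t)=o(1)$.

*Proof.* Write $x\approx y$ when $d(x,y)=O(\epsilon_n)$ uniformly in the time parameters. Let
$$a_n=\sup_{0<t<r_n}\ \inf\{d(v_n,xy):x\in E(t),\ y\in E(r_n-t)\}.$$
By (1.4), $v_n$ is uniformly $o(1)$-close to $u_tu_{r_n-t}$, so $a_n\to0$. A cut of $v_{n+1}^2$ passes through at most one of its two factors, so $a_n\le a_{n+1}+O(\epsilon_n)$. Hence $a_n=O(\epsilon_n)$.

Let $w_n(t)$ be the normalization of $(\mathbf 1\otimes u_{r_n-t}^*)v_n$. If $v_n\approx xy$ with $x\in E(t)$, then by (1.1) $x$ and $y$ are $o(1)$-close to $u_t$ and $u_{r_n-t}$. Applying $\mathbf 1\otimes u_{r_n-t}^*$, we find that
$$v_n\approx xy,\ x\in E(t)\quad\Longrightarrow\quad x\approx w_n(t).\tag{2.4}$$
This proves (c). It also proves (b), because $v_{n+1}\approx w_{n+1}(t)y$ for some $y$, and then $v_n\approx w_{n+1}(t)yv_{n+1}$.

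Let $R_t$ be the unitary $xy\mapsto yx$, $x\in E(t)$, on any fibre longer than $t$, and put $b_n=\sup_td(R_tv_n,v_n)$. Comparison with $u_tu_{r_n-t}$ shows that $b_n\to0$. If $t<r_{n+1}$ and $v_{n+1}\approx xy$ with $x\in E(t)$, then
$$R_tv_n\approx yxyx\approx(R_tv_{n+1})^2 .$$
Since $d(x^2,y^2)=d(x,y)\sqrt{2-d(x,y)^2}$, we obtain
$$b_{n+1}\le(2^{-1/2}+o(1))(b_n+O(\epsilon_n)).\tag{2.5}$$
As $\theta<1$, this forces $b_n=O(\epsilon_n)$.

Drop the subscript $n$. Now $v\approx xy$ implies $v\approx yx$, so (2.4) gives $v\approx w(t)w(r-t)$ for all $t$. If $s+t<r$, apply $\mathbf 1\otimes w(s)^*$ to the relation $w(t)w(r-t)\approx w(r-s)w(s)$. The result is $w(r-s)\approx w(t)z$ for some $z$. Hence $v\approx w(s)w(t)z$, and (a) follows from (2.4). ∎

**Lemma 2.6.** *Let $w(t)\in E(t)$, $0<t<r$, be a measurable family of unit vectors, and let $\xi\in H$ be a unit vector. Suppose that $d(w(s)w(t),w(s+t))\le\epsilon$ and $d(w(t)\xi,\xi)\le\Delta$ throughout, where $\epsilon,\Delta\le1/10$. Then there is a unit vector $\xi'\in H$ with $\|\xi'-\xi\|\le3\Delta$ and*
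$$d(w(s)\xi',\xi')^2\le C\Big(\frac sr\Delta^2+\Delta^4+\epsilon\Delta+\epsilon^2\Big),\qquad0<s<r/2,$$
*where $C$ is an absolute constant.*

*Proof.* Adjust phases so that $\langle w(t)\xi,\xi\rangle\ge1-\Delta^2$. Both $w(t)\xi$ and $w(t)^*\xi$ are then within $\sqrt2\Delta$ of $\xi$. Therefore
$$\langle w(s)w(t)\xi,\xi\rangle=\langle w(t)\xi-\xi,w(s)^*\xi-\xi\rangle+\langle w(t)\xi,\xi\rangle+\langle w(s)\xi,\xi\rangle-1=1+O(\Delta^2).$$
The operator $w(s)w(t)$ is within $\epsilon$ of a scalar multiple of $w(s+t)$, and the scalar must be $1+O(\epsilon+\Delta^2)$. Thus $\|w(s)w(t)-w(s+t)\|=O(\epsilon+\Delta^2)$.

The vector $\zeta=\frac2r\int_0^{r/2}w(t)^*\xi\,dt$ belongs to $H$, and $\|\zeta-\xi\|\le\sqrt2\Delta$. Shifting the interval of integration gives
$$\|w(s)^*\zeta-\zeta\|=O(\epsilon+\Delta^2+s\Delta/r).$$
Put $m(t)=\|(\mathbf 1-w(t)w(t)^*)\xi\|^2\le\Delta^2$. With $y=w(t)w(s)$,
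$$\|(\mathbf 1-w(s)w(s)^*)w(t)^*\xi\|^2=\|(\mathbf 1-yy^*)\xi\|^2-m(t)\le m(t+s)-m(t)+2\epsilon\Delta+\epsilon^2 .$$
Averaging over $t$ and using convexity, we get
$$\|(\mathbf 1-w(s)w(s)^*)\zeta\|^2\le2s\Delta^2/r+2\epsilon\Delta+\epsilon^2 .$$
Finally,
$$\|w(s)\zeta-\zeta\|^2=\|\zeta-w(s)^*\zeta\|^2+\|(\mathbf 1-w(s)w(s)^*)\zeta\|^2,$$
so we may take $\xi'=\zeta/\|\zeta\|$. ∎

*Proof of Theorem 2.2.* Assume (iii). Let $K=2^k$ and $n_i=n_0+ik$, with $k$ and $n_0$ to be chosen. Starting from any unit vector $\xi_0\in H$, obtain $\xi_{i+1}$ by applying Lemma 2.6 to $\xi_i$ and $w_{n_i}$, with
$$\Delta_i=\sup_td(w_{n_i}(t)\xi_i,\xi_i).$$
By Lemma 2.3(a), (b) and the inequality $\epsilon\Delta\le\Delta^2/K+K\epsilon^2$,
$$\Delta_{i+1}^2\le C_1(\Delta_i^2/K+\Delta_i^4)+C_2\epsilon_{n_i}^2 .$$
Here $C_1$ is absolute, and $C_2$ depends only on $K$ and the chain.

Choose $K\ge100$ with $K^{1-\theta}\ge4C_1$. By Lemmas 2.3(c) and 1.3(c), for large $n_0$ we have $\Delta_0^2\le1/K$ and $C_2\epsilon_{n_0}^2\le1/(2K)$, and the errors in Lemma 2.3(a) are below $1/10$. By induction, $\Delta_i^2\le1/K$ and
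$$\Delta_{i+1}^2\le\tfrac12K^{-\theta}\Delta_i^2+C_2\epsilon_{n_i}^2 .$$
Hence $\Delta_i=O(\epsilon_{n_i})$, and $\xi_i$ converges to a unit vector $\xi\in H$ with $\|\xi-\xi_i\|=O(\epsilon_{n_i})$. For $r_{n_{i+1}}\le t<r_{n_i}$, the loss of $\xi$ is at most $d(w_{n_i}(t)\xi,\xi)^2=O(t^\theta)$. ∎

## 3. The stable index

Let $x\in A\otimes B$ be a unit vector whose largest Schmidt coefficient $s$ is simple. Then $x=s\,a\otimes b+x_0$, where $a,b$ are unit vectors, unique up to phase, and $x_0\in a^\perp\otimes b^\perp$. We call $a,b$ the *leading factors* of $x$ and of its nonzero multiples. Schmidt coefficients multiply under tensor products. So the leading factors of $x\otimes x'$ are $a\otimes a'$ and $b\otimes b'$.

**Lemma 3.1.** *Let $x,x'$ both lie within $d$-distance $\delta\le1/4$ of $c_1\otimes c_2$. Then they have leading factors $a,b$ and $a',b'$, and*

(a) $\max(d(a,c_1),d(b,c_2))\le d(x,c_1\otimes c_2)$,

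(b) $d(a,a')^2+d(b,b')^2\le(1-2\delta)^{-2}d(x,x')^2$.

*Proof.* Normalize all vectors. The largest Schmidt coefficients $s,s'$ have squares at least $1-\delta^2>1/2$, so they are simple.

Let $\varrho$ be the reduced density operator of $x$ on $A$, and put $g=|\langle a,c_1\rangle|^2$. Then
$$1-d(x,c_1\otimes c_2)^2\le\langle\varrho c_1,c_1\rangle\le s^2g+(1-s^2)(1-g).$$
The left side exceeds $1/2$, so $g>1/2$, and then the right side is at most $g$. By symmetry, (a) follows.

Put $d_1=d(a,a')$ and $d_2=d(b,b')$. By (a), both are at most $2\delta$. Let $\Pi$ be the projection onto $(a^\perp\otimes b)\oplus(a\otimes b^\perp)$. Since $\Pi x=0$, we have $\|\Pi x'\|\le d(x,x')$. On the other hand,
$$\|\Pi(a'\otimes b')\|^2=d_1^2(1-d_2^2)+d_2^2(1-d_1^2)\ge(1-4\delta^2)(d_1^2+d_2^2).$$
The remainder $x'_0\in a'^\perp\otimes b'^\perp$ has norm at most $\delta$, so
$$\|\Pi x'_0\|^2\le\|(a^*\otimes\mathbf 1)x'_0\|^2+\|(\mathbf 1\otimes b^*)x'_0\|^2\le\delta^2(d_1^2+d_2^2).$$
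Since $s'\sqrt{1-4\delta^2}-\delta\ge1-2\delta$, (b) follows. ∎

Thus an error in $x$ is shared between its two factors, and its mean square is nearly halved. This is the source of the exponent $1/2$.

If $v\in E(2t)=E(t)\otimes E(t)$ is a unit vector with leading factors $a,b$, define
$$j(v)=-\log|\langle v,a^2\rangle|^2=-\log\big(s^2|\langle a,b\rangle|^2\big)=-\log|\langle v,b^2\rangle|^2 .$$
We give $j$ the same value on nonzero multiples of $v$. Then
$$j(v\otimes v')=j(v)+j(v'),\qquad d(v,a^2)^2=d(v,b^2)^2\le j(v).\tag{3.2}$$
Suppose $v,v'$ are within $1/4$ of a square $c^2$. Lemma 3.1 gives $d(v,a^2)\le3d(v,c^2)\le3/4$ and $|d(v,a^2)-d(v',a'^2)|\le5d(v,v')$. Therefore
$$|j(v)-j(v')|\le36\big(d(v,c^2)+d(v',c^2)\big)\,d(v,v').\tag{3.3}$$
In particular $j(v)\le36\,d(v,c^2)^2$.

The *tower* over $v\in E(r_m)$ is the binary tree obtained by passing repeatedly to leading factors, provided that they always exist. It has $2^{n-m}$ vectors in $E(r_n)$. Let $J_n$ be the average of $j$ over these vectors. Finally, let $\mathcal V$ be the vector space of real sequences, defined for large $n$, modulo those which are $O(r_n^{1/2+\epsilon})$ for some $\epsilon>0$.

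**Theorem 3.4.** *Suppose that $E$ has a process of order $\theta\in(0,1)$, and let $u'$ be the section of an arbitrary process over $E$. For all large $m$ the tower over $u'_{r_m}$ exists, and $J_n=O(r_n^\theta)$. The class of $(J_n)$ in $\mathcal V$ is the same for all $u'$ and all large $m$.*

We call this class the **stable index** $\iota(E)$. It is defined whenever $D(E)<1$, and it is an isomorphism invariant.

*Remark 3.5.* The index of $P$ can be computed without constructing the dilation. The metric operator space $\mathcal E_P(t)$ of [1] is isometric to the smallest closed subspace $S_t\subseteq E(t)$ with $T_tH\subseteq S_t\otimes H$. The inclusion $S_{2t}\subseteq S_t\otimes S_t$ is the comultiplication of [1, Theorem 1.12]. The vector $u_t$ represents the functional $a\mapsto\langle a\xi,\xi\rangle$ on $\mathcal E_P(t)$, and its tower never leaves these spaces.

*Proof of Theorem 3.4.* Let $u$ be the section of a process of order $\theta$, so that
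$$c_n=d(u_{r_n},u_{r_{n+1}}^2)=O(r_n^{\theta/2}).$$
Choose $\theta_1$ with $\max(\theta,1-\theta)<\theta_1<1$, and $0<\delta\le1/4$ with $\frac12(1-2\delta)^{-2}\le2^{-\theta_1}$. Call $v\in E(r_n)$ *admissible* if
$$d(v,u_{r_n})+\sum_{k\ge n}c_k\le\delta .$$
Such a vector is within $\delta$ of $u_{r_{n+1}}^2$, and by Lemma 3.1(a) its leading factors are admissible. So its tower exists. By (1.4), $u'_{r_m}$ is admissible for large $m$.

Let $Y_n$ be the root mean square of $d(\cdot,u_{r_n})$ over level $n$ of an admissible tower. Lemma 3.1(b), with $x'=u_{r_{n+1}}^2$, gives $Y_{n+1}\le2^{-\theta_1/2}(Y_n+c_n)$. Hence $Y_n=O(r_n^{\theta/2})$, and $J_n=O(r_n^\theta)$ by (3.3).

Consider two admissible towers starting at the same level. By Lemma 3.1(b), the root mean square distance between corresponding vectors at level $n$ is $O(r_n^{\theta_1/2})$. Then (3.3) and the Schwarz inequality give
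$$J_n-J'_n=O(r_n^{(\theta+\theta_1)/2}).$$
Since $\theta+\theta_1>1$, the two classes agree. A tower starting at an earlier level breaks into finitely many admissible towers starting at any later level, and its sequence is the average of theirs. So all admissible towers give the same class. ∎

**Theorem 3.6.** *For product systems of dimension less than one, $\iota(E\otimes F)=\iota(E)+\iota(F)$. Moreover, $\iota(E)=0$ if and only if $D(E)<1/2$.*

*Proof.* The tower over $u_{r_m}\otimes u'_{r_m}$ is the tensor product of the two towers, vector by vector. Additivity therefore follows from (3.2). If $D(E)<1/2$, Theorem 3.4 applies with some $\theta>1/2$, so $\iota(E)=0$.

Conversely, if $\iota(E)=0$, there is $\theta'\in(1/2,1)$ with $\sum_n(r_n^{-\theta'}J_n+Y_n^2)<\infty$. This sum is the expectation of
$$\sum_n\big(r_n^{-\theta'}j(v_n)+d(v_n,u_{r_n})^2\big)$$
along a uniformly random branch $(v_n)$ of the tower. So the latter is finite for some branch, which by (3.2) is a chain of order $\theta'$. Now apply Theorem 2.2. ∎

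## 4. Cancellation

In dimension one the errors $c_n$ need not be summable, and we cannot control the whole tower. But one branch suffices, and it can be chosen for several systems at once.

**Theorem 4.1.** *If $E_1,\dots,E_4$ are arbitrary product systems and $E_1\otimes E_2\otimes E_3\cong E_4\otimes E_3$, then*
$$D(E_1)\le\max\big(D(E_4),\tfrac12D(E_3)\big).$$

*Proof.* We may assume that $D(E_4)<1$. Let $\Theta$ be the isomorphism. Choose a process over each $E_i$, with section $u^i$ and order $\theta_i<1$, where $\theta_1=\theta_2=0$ and $\theta_4>0$. Fix $\theta$ with $\max_i\theta_i<\theta<1$. Choose $0<\delta\le1/4$ so that
$$\kappa=2^{(\theta-1)/2}(1-2\delta)^{-1}<1,$$
and put $B=2/(1-\kappa)$. For $n$ beyond some $n_0$, define
$$c^i_n=d\big(u^i_{r_n},(u^i_{r_{n+1}})^2\big),\qquad g^i_n=\max_{n_0\le k\le n}2^{-(n-k)\theta/2}\big(c^i_k+r_k^{\theta/2}\big).$$
Then $g_n^i\ge c_n^i$ and $g^i_{n+1}\ge2^{-\theta/2}g^i_n$. Also $g^i_n\to0$ and $g^i_n=O(r_n^{\theta_i/2})$.

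Using (1.4), choose $m$ so large that for all $n\ge m$ we have $(B+1)g^i_n\le\delta/6$ and
$$d\big(\Theta(u^1_{r_n}\otimes u^2_{r_n}\otimes u^3_{r_n}),\ u^4_{r_n}\otimes u^3_{r_n}\big)\le\delta/4 .$$
Put $g^0_n=2^{-(n-m)\theta/2}$.

To a quadruple of vectors $v^i\in E_i(r_n)$ we attach the vectors
$$x=\Theta(v^1\otimes v^2\otimes v^3),\qquad x'=v^4\otimes v^3$$
and the numbers
$$X^0=d(x,x'),\qquad X^i=d(v^i,u^i_{r_n}),\qquad Z=\Big(\sum_{i=0}^4(X^i/g^i_n)^2\Big)^{1/2}.$$
At level $m$ the quadruple $v^i=u^i_{r_m}$ has $Z\le1\le B$.

Suppose that a quadruple at level $n$ has $Z\le B$. Each $v^i$ is then within $\delta/6$ of $(u^i_{r_{n+1}})^2$, and both $x$ and $x'$ are within $\delta$ of $c^2$, where $c=u^4_{r_{n+1}}\otimes u^3_{r_{n+1}}$. The four left leading factors form a quadruple at level $n+1$, and so do the four right ones. The vectors attached to these quadruples are the leading factors of $x$ and $x'$. Five applications of Lemma 3.1(b) therefore give
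$$\tfrac12(Z_{\rm left}^2+Z_{\rm right}^2)\le\kappa^2\Big((X^0/g_n^0)^2+\sum_{i=1}^4\big((X^i+c^i_n)/g^i_n\big)^2\Big)\le\kappa^2(Z+2)^2\le B^2 .$$
So one of the two new quadruples again has $Z\le B$.

We obtain a branch $(v^i_n)$ along which $X^0=O(r_n^{\theta/2})$ and $X^i=O(g^i_n)$. By (3.2),
$$j(v_n^1)+j(v_n^2)=j(v_n^4)+j(x)-j(x'),$$
because the terms $j(v_n^3)$ cancel exactly. Since $d(x',c^2)=O(g^3_n+g^4_n)$, (3.3) yields
$$j(v^1_n)=O\big(r_n^{\theta_4}\big)+O\big((g^3_n+g^4_n+X^0)X^0\big)=O\big(r_n^{\theta_4}+r_n^{(\theta+\theta_3)/2}\big).$$
Thus $(v_n^1)$, normalized, is a chain, and Theorem 2.2 gives
$$1-D(E_1)\ge\min(\theta_4,(\theta+\theta_3)/2).$$
Let $\theta\to1$ and $\theta_i\to1-D(E_i)$ for $i=3,4$. ∎

**Corollary 4.2.** *We have $D(E\otimes F)=\max(D(E),D(F))$. Product systems of distinct dimensions greater than $1/2$ are linearly independent over $\mathbb Z$ in the enveloping group of $\Sigma$.*

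*Proof.* For the first assertion take $E_3$ trivial and $E_4=E_1\otimes E_2$. A nontrivial relation has the form $G\otimes F\cong G'\otimes F$, where $G$ and $G'$ are tensor products of members of disjoint subfamilies. If the member of largest dimension occurs in $G$, then $D(G)>\max(D(G'),1/2)$. This contradicts Theorem 4.1. ∎

## 5. Absorption

We use von Neumann's incomplete tensor products [9]. A sequence of vectors $x_k\in A_k$ with $\sum|1-\|x_k\||<\infty$ determines a Hilbert space $\bigotimes(A_k,x_k)$. Two such sequences determine the same space when $\sum|1-\langle x_k,y_k\rangle|<\infty$.

**Lemma 5.1.** *Let $(H_k,T^k,\xi_k)$ be processes over nontrivial product systems $E_k$, and suppose that $\sum_k\sup_tq_k(t)<\infty$. Then $F(t)=\bigotimes_k(E_k(t),u^k_t)$ is a product system. It has a process with section $\bigotimes_ku^k_t$ and loss at most $\sum_kq_k(t)$.*

*Proof.* By Lemma 1.3(b), the sequences $(u^k_su^k_t)$ and $(u^k_{s+t})$ determine the same space. So coordinatewise multiplication is an associative unitary identification of $F(s)\otimes F(t)$ with $F(s+t)$. The measurable structure is generated by the sections
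$$x^1_t\otimes\dots\otimes x^n_t\otimes u^{n+1}_t\otimes u^{n+2}_t\otimes\cdots$$
with each $x^k$ measurable. The inner products of these sections and the matrix coefficients of multiplication are pointwise limits of measurable functions.

Since $\langle T^k_t\xi_k,u^k_t\otimes\xi_k\rangle=1-q_k(t)$, the isometry $\bigotimes T^k_t$ maps $H=\bigotimes(H_k,\xi_k)$ into $F(t)\otimes H$. With the vector $\bigotimes\xi_k$, it has the stated section. Its loss is $1-\prod(1-q_k(t))\le\sum q_k(t)$, which tends to $0$ by dominated convergence. ∎

We want an infinite tensor power which is unchanged by shifting its factors. This calls for processes whose losses are summable, but which vary slowly from one factor to the next.

Let $\alpha$ act on $\mathcal B(H)$, with $H$ infinite dimensional, and let $E$ be its product system. Let $(H,T,\xi)$ be the process defined by a unit vector, with loss $q$. Let $\Gamma$ be the exponential product system of multiplicity $H$:
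$$\Gamma(t)=\bigoplus_{n\ge0}L^2\big(\{0<t_1<\dots<t_n<t\};H^{\otimes n}\big).$$
We perturb $\alpha$ by resetting the state to $\xi$ at rate $z^2$. Resetting is familiar in the theory of open systems [12], and so is the use of a two-sided generator to compute overlaps [6].

**Proposition 5.2.** *For each $z>0$ there is a process over $E\otimes\Gamma$, with section $u^z$ and loss*
$$q_z(t)=e^{-z^2t}q(t)+\int_0^tz^2e^{-z^2s}q(s)\,ds.\tag{5.3}$$
*If $\epsilon(z)=\sup_tq_z(t)$, then*
$$|1-\langle u^z_t,u^w_t\rangle|\le\big(1+t(z-w)^2\big)\sqrt{\epsilon(z)\epsilon(w)}.\tag{5.4}$$

*Proof.* Put $\omega(a)=\langle a\xi,\xi\rangle$, and let $f$ be the projection onto $\xi^\perp$. Define $L:H\to H\otimes H$ by $L\eta=\eta\otimes\xi-\xi\otimes\eta$. Direct computation gives
$$L^*(\mathbf 1\otimes a)L=\omega(a)\mathbf 1-a+af+fa .$$
In the products below, each operator acts on the last tensor factor $H$. The other factors are collected in their order of appearance. Define $A^z_t:H\to E(t)\otimes H$ by
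$$A^z_t=\sum_{n\ge0}(-z^2)^n\int_{0<t_1<\dots<t_n<t}T_{t-t_n}f\,T_{t_n-t_{n-1}}f\cdots f\,T_{t_1}\,dt_1\cdots dt_n .$$
Define $T^z_t:H\to E(t)\otimes\Gamma(t)\otimes H$ to have the component
$$z^nA^z_{t-t_n}L\,A^z_{t_n-t_{n-1}}L\cdots L\,A^z_{t_1}$$
at $(t_1,\dots,t_n)$. Splitting configurations at time $s$ shows that both families obey the composition law of Definition 1.2.

Merging two sets of integration times shows that $(A_t^w)^*(\mathbf 1\otimes a)A_t^z$ is the Dyson series for the bounded perturbation of $\alpha$ by $a\mapsto-w^2fa-z^2af$. In turn,
$$C_t(a)=(T^w_t)^*(\mathbf 1\otimes a)T^z_t$$
is the Dyson series for a further perturbation by $a\mapsto wzL^*(\mathbf 1\otimes a)L$. The convergence of this series also shows that $T_t^z$ is bounded. Thus $C$ is the semigroup whose generator is that of $\alpha$ plus
$$M(a)=wz\big(\omega(a)\mathbf 1-a+af+fa\big)-w^2fa-z^2af .$$
Since $M(\mathbf 1)=-(z-w)^2f$,
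$$C_t(\mathbf 1)=\mathbf 1-(z-w)^2\int_0^tC_s(f)\,ds .$$

For $w=z$ this says that $T_t^z$ is an isometry. In that case $M(a)=z^2(\omega(a)\mathbf 1-a)$, and Duhamel's formula reads
$$C_t(f)=e^{-z^2t}\alpha_t(f)+\int_0^tz^2e^{-z^2s}\omega(\alpha_s(f))\,ds\cdot\mathbf 1 .$$
Applying $\omega$ gives (5.3). In particular $q_z(t)\to0$.

For general $w$ we have $\langle u^z_t,u^w_t\rangle=\omega(C_t(\mathbf 1))-\omega(C_t(f))$. The Schwarz inequality gives $|\omega(C_s(f))|^2\le q_z(s)q_w(s)$, and (5.4) follows. ∎

**Theorem 5.5.** *If $D(E)<1/2$, there are product systems $F$ with $E\otimes F\cong F$, and the infimum of their dimensions is $2D(E)$. If $D(E)>1/2$, there are none.*

*Proof.* By Theorem 4.1 with $E_2$ and $E_4$ trivial, $E\otimes F\cong F$ implies $2D(E)\le D(F)\le1$. It remains to construct $F$.

Fix $\theta$ with $1/2<\theta<1-D(E)$. By Theorem 2.2 we may choose $\xi$ so that $q(t)\le Ct^\theta$ for all $t>0$. Formula (5.3) expresses $q_z(t)$ as the expectation of $q(\min(t,\tau))$, where $\tau$ is exponential with mean $z^{-2}$. Jensen's inequality gives
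$$q_z(t)\le C\min(t^\theta,z^{-2\theta}).$$
Choose $b$ with $1\le b<1/(2-2\theta)$, and put $z_k=k^b$. Then
$$\sum_kz_k^{-2\theta}<\infty,\qquad\sum_k(z_{k+1}-z_k)^2z_k^{-2\theta}<\infty .$$
By the first inequality and Lemma 5.1, we can form the product system
$$F(t)=\bigotimes_{k\ge1}\big(E(t)\otimes\Gamma(t),u^{z_k}_t\big).$$
By both inequalities and (5.4), $\sum_k|1-\langle u_t^{z_k},u_t^{z_{k+1}}\rangle|<\infty$ for every $t$. Hence
$$x_0\otimes(x_1\otimes x_2\otimes\cdots)\mapsto x_0\otimes x_1\otimes x_2\otimes\cdots$$
is a unitary from $E(t)\otimes\Gamma(t)\otimes F(t)$ onto $F(t)$. It is measurable and multiplicative, so $E\otimes\Gamma\otimes F\cong F$. Since $\Gamma\otimes\Gamma\cong\Gamma$, this implies $\Gamma\otimes F\cong F$, and therefore $E\otimes F\cong F$.

The process supplied by Lemma 5.1 has loss at most
$$C\sum_k\min(t^\theta,k^{-2b\theta})=O(t^{\theta-1/(2b)}).$$
Thus $D(F)\le1-\theta+1/(2b)$. Let $b\to1/(2-2\theta)$, and then $\theta\to1-D(E)$. ∎

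Combining this with Theorems 2.2 and 3.6, we obtain the following.

**Theorem 5.6.** *Let $P$ be a unital CP semigroup with $D(P)<1$, and let $\alpha$ be its minimal dilation. The following are equivalent.*

(i) *The stable index of $P$ is zero.*

(ii) *There are a rank one projection $e$ and $\epsilon>0$ with $\operatorname{trace}(eP_t(e))=1-O(t^{1/2+\epsilon})$.*

(iii) *$\alpha\otimes\gamma\sim\gamma$ for some $E_0$-semigroup $\gamma$ with $D(\gamma)<1$.*

*Remark 5.7.* By (5.3), $\epsilon(z)\to0$ as $z\to\infty$ for every $E$. So Lemma 5.1 always produces a system having all the powers $E^{\otimes n}$ as tensor factors. What fails above dimension $1/2$ is invariance under the shift. It also follows that a nonzero additive function $\Sigma\to\mathbb R$ must take both signs.

## 6. Examples

We begin with a quantum version of Blackwell's Markov chain [4]. Consider a chain on $\{0,1\}$ which leaves $0$ at rate $\lambda\pi$ and returns at rate $\lambda(1-\pi)$. Let $u_t^{ij}$ be the square root of the probability density of its jump times in $(0,t)$, for paths from $i$ to $j$. These are vectors in the exponential system of multiplicity one.

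Vectors supported on configurations of opposite parity are orthogonal. Hence $T_te_i=\sum_ju^{ij}_t\otimes e_j$ defines a process on $\mathbb C^2$, with $\xi=e_0$ and $u_t=u_t^{00}$. Moreover,
$$p(t)=\|u_t\|^2=1-\pi+\pi e^{-\lambda t},\qquad(u_t^*\otimes\mathbf 1)u_{2t}=(\mathbf 1\otimes u_t^*)u_{2t}=p(t)u_t .$$

Apply Lemma 5.1 with $\lambda_k=2^k$ and $\sum\pi_k<\infty$. The last relation persists, with $p=\prod p_k$. So for small $t$ both leading factors of $u_{2t}$ are proportional to $u_t$, and
$$j(u_{2t})=\log\frac{p(2t)}{p(t)^2}=\sum_k\log\Big(1+\frac{\pi_k(1-\pi_k)(1-e^{-\lambda_kt})^2}{p_k(t)^2}\Big).$$
Suppose that $\pi_k=c\,2^{-k\theta}$ for large $k$, where $0<\theta<1$. Then $q(t)=O(t^\theta)$ and
$$\lim_nr_n^{-\theta}J_n=c\sum_{i\in\mathbb Z}2^{-i\theta}\big(1-\exp(-2^{i-1})\big)^2 .$$
By Theorem 3.4 the dimension is exactly $1-\theta$. For $\theta\le1/2$ the stable index determines $c$ as well as $\theta$. If instead $\pi_k=(k+1)^{-2}$, then $j(u_{r_n})$ does not decay geometrically, and the dimension is $1$. So every dimension in $[0,1]$ occurs.

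We turn to Powers' examples. For $0<\nu<1/4$, let $\Phi$ be the projection on $L^2(\mathbb R;\mathbb C^2)$ given by the Fourier multiplier
$$\frac12\begin{pmatrix}1&e^{i\varphi(p)}\\e^{-i\varphi(p)}&1\end{pmatrix},\qquad\varphi(p)=(1+p^2)^{-\nu}.$$
Write $\Phi_A$ for its compression to a set $A$. The gauge invariant quasi-free state $\omega$ of the CAR algebra with covariance $\Phi_{(0,\infty)}$ generates a type I factor $\mathcal M$. The shift induces an $E_0$-semigroup $\alpha^\nu$ on $\mathcal M$ which preserves $\omega$ and is of type III [7]. The example of [10] is $\nu=1/5$.

We need some standard facts about quasi-free states (see [11], [7]). Let $A$ be a finite union of bounded intervals, and suppose that $\tau(A)=\operatorname{trace}(\Phi_A-\Phi_A^2)$ is finite. The fields over $A$ generate a type I factor. The density operator of $\omega$ on it is $\bigotimes\operatorname{diag}(1-c_i,c_i)$, where the $c_i$ are the eigenvalues of $\Phi_A$. Its largest eigenvalue is thus at least $1-2\tau(A)$. The parity operator $S_A$ of this factor satisfies
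$$1-4\tau(A)\le\omega(S_A)^2=\prod(1-2c_i)^2\le e^{-4\tau(A)}.\tag{6.1}$$
For $A=(0,t)$, multiplying odd elements by the parity of $(t,\infty)$ identifies this factor with $\mathcal M\cap\alpha^\nu_t(\mathcal M)'=\mathcal B(E(t))$. The identification fixes even elements and preserves $\omega$.

**Proposition 6.2.** $D(\alpha^\nu)=1-4\nu$.

*Proof.* Put $\theta=4\nu$. Up to a constant matrix, $\Phi$ is convolution with a kernel $k$ which decreases rapidly at infinity. Near $0$, the Fourier transform of $\varphi$ is asymptotic to a nonzero multiple of $|x|^{2\nu-1}$. The remainder $e^{i\varphi}-1-i\varphi$ is a symbol of order $-4\nu$, and contributes $O(|x|^{4\nu-1})$. So $\|k(x)\|_2^2$ is comparable to $|x|^{\theta-2}$ near $0$. Since
$$\tau(A)=\int_A\int_{\mathbb R\setminus A}\|k(x-y)\|_2^2\,dy\,dx,$$
we have $\tau((0,t))=O(t^\theta)$. Hence there are unit vectors $v_n\in E(r_n)$ with $\omega(\mathbf 1-v_nv_n^*)=O(r_n^\theta)$.

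Let $\Omega$ be the cyclic vector of $\omega$. For unit vectors $x,y\in E(t)$ we have $\|(\mathbf 1-yy^*)xx^*\Omega\|=d(x,y)\|xx^*\Omega\|$. So if $\omega(\mathbf 1-xx^*)$ and $\omega(\mathbf 1-yy^*)$ are at most $\epsilon^2$, then $d(x,y)\le4\epsilon$. Apply this to $x=v_n$ with $y=v_{n+1}^2$, using the invariance of $\omega$. Apply it again with $y$ the normalization of $u_{r_n}$, using Lemma 1.3(c). We find that $(v_n)$ is a chain of order $\theta$, so $D(\alpha^\nu)\le1-\theta$.

Suppose that $u$ were the section of a process of order greater than $\theta$. The numbers $d(v_n,u_{r_n})$ tend to zero and satisfy the recursion (2.5), so they are $O(r_n^{\theta/2})$. Fix an even integer $N$. Put $t=r_n$ and $s=t/N$, and let $x$ be the normalization of $u_s^N$. Since $d(x,u_t)=o(t^{\theta/2})$, for large $n$ we have
$$\omega(\mathbf 1-xx^*)\le C_0t^\theta .$$
Here and below the constants do not depend on $N$. It follows that
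$$\big|\omega(Q)^{1/2}-\|Qx\|\big|\le2(C_0t^\theta)^{1/2}$$
for every projection $Q\in\mathcal B(E(t))$.

Divide $(0,t)$ into $N$ intervals of length $s$, and let $A$ be the union of every second one. Let $\mu$ be the expectation of $S_{(0,s)}$ in the normalized vector $u_s$. The expectations of $S_{(0,t)}$ and $S_A$ in $x$ have moduli $|\mu|^N$ and $|\mu|^{N/2}$.

Apply the last estimate to the spectral projections of $S_{(0,t)}$. By (6.1), this gives $1-|\mu|^{N/2}\le1-|\mu|^N\le C_1t^\theta$. Applied next to the spectral projections of $S_A$, it gives $1-|\omega(S_A)|\le C_2t^\theta$. Then (6.1) implies $\tau(A)\le C_3t^\theta$ for large $n$.

But pairs of adjacent intervals already contribute $cNs^\theta=cN^{1-\theta}t^\theta$ to the integral for $\tau(A)$, with $c>0$. For large $N$ this is a contradiction. ∎

A homomorphism from a subgroup of an abelian group into $\mathbb R$ extends to the whole group. So Theorem 5.5 and Corollary 4.2 give the following.

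**Corollary 6.3.** *For $1/8<\nu<1/4$, and in particular for Powers' original example, the type III semigroup $\alpha^\nu$ is absorbed by some $E_0$-semigroup. The semigroups $\alpha^\nu$ with $0<\nu<1/8$ are linearly independent in the enveloping group of $\Sigma$. Every assignment of real numbers to the latter extends to a finite, real valued, additive cocycle conjugacy invariant of all $E_0$-semigroups.*
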